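\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Algnu}{\mathrm{Alg}^{\mathrm{nu}}}
\newcommand{\Algqu}{\mathrm{Alg}^{\mathrm{qu}}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Simp}{\mathrm{Simp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
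\DeclareMathOperator*{\colim}{colim}

\title{Quasi-unital $A_m$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Lurie and Harpaz, the units of an associative algebra or of an $\infty$-category can be recovered from the non-unital structure as soon as they exist up to homotopy. We settle the corresponding question for $A_m$-algebras, with $m$ finite, in an arbitrary monoidal $\infty$-category. The forgetful functor from unital to quasi-unital $A_m$-algebras need not be an equivalence, but it always has a retraction which leaves the underlying non-unital $A_{m-1}$-algebra unchanged. The proof rests on a description of unital $A_m$-algebras by a single marked $m$-simplex, in which no unit coherence appears.
\end{abstract}

\tableofcontents

\section*{Introduction}

A multiplication which is associative up to homotopy usually acquires its coherences one at a time, and the process may stop after finitely many steps. Stasheff's notion of an \textbf{$A_m$-algebra}~\cite{sta} records how far it has gone. In a monoidal $\infty$-category $\C$, a \textbf{non-unital} $A_m$-algebra is a diagram indexed by the face maps between the simplices $[0],\dots,[m]$. Its levels have the following meaning:
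\begin{enumerate}
\item Level $1$ is an object $X \in \C$.
\item Level $2$ is a multiplication $X \otimes X \to X$.
\item Level $3$ is an associativity homotopy.
\item Level $4$ fills the pentagon, and the later levels fill the higher associahedra.
\end{enumerate}
A \textbf{unital} $A_m$-algebra has degeneracy maps as well. They supply a unit $e:\one \to X$. They also supply, for each way of placing $e$ in some of the inputs of an operation of arity at most $m$, a homotopy relating the result to an operation of lower arity. The number of these homotopies grows exponentially with $m$. What one can usually check in practice is much less, namely that left and right multiplication by $e$ are homotopic to the identity. Such an $e$ is called a \textbf{quasi-unit}.

For $m=\infty$ nothing is lost. Lurie~\cite[Theorem 5.4.3.8]{ha} showed that unital and quasi-unital algebras form equivalent $\infty$-categories, and Harpaz~\cite{har} showed the same for $\infty$-categories in place of algebras. Both arguments use operations of arbitrarily high arity. Whether there is a similar reduction for finite $m$ is left open in recent work of Stenzel~\cite{sten}, and for spaces the issue goes back to~\cite{sta}. It can be divided into three questions:
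\begin{enumerate}
\item Can a quasi-unital $A_m$-algebra be made unital, and how much of its structure has to be changed?
\item Is a unital $A_m$-algebra determined by its non-unital part?
\item Can units be supplied functorially, so that the answers apply to maps as well?
\end{enumerate}
We answer all three, with no hypothesis on $\C$ or on the algebra.

We start from the idea of~\cite{har}. One does not try to construct units directly. One \textbf{marks invertible edges} in a semi-simplicial object, and lets a right Kan extension produce the degeneracies. In~\cite{har} this succeeds because the semi-simplicial indexing category is weakly contractible. Its truncations are not: for odd $m$ the $m$-th truncation has non-zero homology in degree $m$. As we will see, this is a real obstruction.

The remedy is to use the faces of \textbf{one} $m$-simplex, with the edges of its spine marked. An algebra of this shape consists of objects $D_{ij}$ for $0 \leq i<j \leq m$, coherently associative multiplications $D_{ij} \otimes D_{jk} \to D_{ik}$, and elements $e_i:\one \to D_{i-1,i}$. In \S\ref{s:marked} we study such marked algebras in general. In \S\ref{ss:simplex} we prove that a unital $A_m$-algebra is the same as an algebra of this shape in which multiplication by each $e_i$ is an equivalence. Thus all the unit coherences can be traded for $m$ elements and a \textbf{property}.

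A quasi-unital $A_m$-algebra $X$ gives such a diagram with $D_{ij}=X$, and hence a unital algebra $N(X)$, which we call its \textbf{normalization}. In \S\ref{ss:normalization} we compare $X$ with $N(X)$ by moving the vertices of a simplex, one at a time, across a marked edge. This needs one spare vertex, and so costs exactly one level of coherence.

Write $\Alg_m$, $\Algnu_m$ and $\Algqu_m$ for the $\infty$-categories of unital, non-unital and quasi-unital $A_m$-algebras in $\C$. The morphisms of $\Algqu_m$ are those which preserve quasi-units. Let $U:\Alg_m \to \Algqu_m$ be the forgetful functor. Our main result is the following (see Theorems~\ref{t:retraction} and~\ref{t:sharp}):

\begin{thm}\label{t:main}
Let $m \geq 2$.
\begin{enumerate}
\item For every monoidal $\infty$-category $\C$ there is a functor $N:\Algqu_m \to \Alg_m$ which is a retraction of $U$ over $\Algnu_{m-1}$. In particular, $NU(A) \simeq A$ naturally in $A$, and $UN(X)$ and $X$ have naturally equivalent underlying non-unital $A_{m-1}$-algebras.
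\item The loss of one level cannot be avoided. When $\C$ is the $\infty$-category of spaces, $U$ is not full, and for $m \geq 3$ it is not essentially surjective.
\end{enumerate}
\end{thm}

So a quasi-unital $A_m$-algebra becomes unital after a change in its top operation only, and no change is needed if it extends to a non-unital $A_{m+1}$-algebra. Two unital $A_m$-algebras with equivalent non-unital parts are equivalent. These and other consequences are collected in Corollary~\ref{c:answers}.

\subsection*{Relation to other work}

Stasheff required his $A_m$-forms on spaces to be strictly unital, and stated that the higher unit conditions can always be achieved by modifying the top map~\cite{sta}. Iwase~\cite{iwa} re-examined this claim and gave a proof for loop-like spaces, in which all translations are equivalences. Corollary~\ref{c:answers}(3) is the homotopy invariant form of Stasheff's statement. It has no loop-like hypothesis and holds in any monoidal $\infty$-category. We use homotopy invariant definitions throughout, and do not discuss point-set models. For the relation of the non-unital definition to associahedra see~\cite[\S 4.1.6]{ha}.

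Besides~\cite{ha} and~\cite{har}, the untruncated problem has been treated by Muro~\cite{mur} for differential graded algebras, by Steimle~\cite{stei} for quasi-categories, by Haugseng~\cite{hau} for Segal objects and by Oldervoll~\cite{old} for inner Kan spaces. Lurie's theorem follows from ours by passing to the limit (Remark~\ref{r:limit}).

Several ingredients have antecedents. Our categories of marked simplices are relatives of Kock's fat delta~\cite{koc}, and Kraus and Sattler~\cite{ks} use a category of that kind to present simplicial objects. Theorem~\ref{t:localization} is a companion to Sinha's theorem that the faces of an $m$-simplex compute the $m$-th partial totalization~\cite{sin}. Theorem~\ref{t:simplex} can be read as a finite version of the description of associative algebras as locally constant algebras over intervals in the line~\cite[Theorem 5.4.5.9]{ha}. The selection of a unit as an invertible idempotent is due to Saavedra, and was developed by Joyal and Kock~\cite{jk} and by Kraus~\cite{kra}. Finally, for $m=2$ normalization is Albert's passage from a quasigroup to an isotopic loop~\cite{alb}.

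\section{Preliminaries and overview}

\subsection{Basic definitions}

We use the language of~\cite{htt} and~\cite{ha}, and write $\Spc$ for the $\infty$-category of spaces. Let $\Delta$ be the simplex category and $\Delta_s$ its subcategory of injective maps. Their full subcategories on $[0],\dots,[m]$ are denoted by $\Delta_{\leq m}$ and $\Delta_{s,\leq m}$. For $1 \leq i \leq k$ let $\rho_i:[1] \to [k]$ be the inclusion of $\{i-1,i\}$.

Fix a \textbf{monoidal $\infty$-category} $\C$, with unit object $\one$. This is a coCartesian fibration $p:\C^{\otimes} \to \Delta^{\op}$ for which the $\rho_i$ induce equivalences $\C^{\otimes}_{[k]} \simeq \C^k$. For $Y \in \C^{\otimes}_{[l]}$, $Z \in \C^{\otimes}_{[k]}$ and $\varphi:[k] \to [l]$, let $\Map_\varphi(Y,Z)$ be the space of maps $Y \to Z$ lying over $\varphi$. The following restatement of the definition will be used repeatedly. Maps $Z \to Z_i$ lying over $\rho_i$, for $1 \leq i \leq k$, are all coCartesian if and only if
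\begin{equation}\label{e:segal}
\Map_\varphi(Y,Z) \lrar \prod_{i=1}^k \Map_{\varphi\rho_i}(Y,Z_i)
\end{equation}
is an equivalence for all $Y$ and $\varphi$. Such a $Z$ exists for any given $Z_1,\dots,Z_k \in \C$. In particular, $\Map_\varphi(Y,Z)$ is contractible when $k=0$.

\begin{define}
Let $J \to \Delta$ be an $\infty$-category over $\Delta$. A \textbf{section} on $J$ is a functor $J^{\op} \to \C^{\otimes}$ over $\Delta^{\op}$. We write $\Sec(J)$ for the $\infty$-category of sections.
\end{define}

\begin{define}
Let $m \geq 1$. A \textbf{unital $A_m$-algebra} is a section on $\Delta_{\leq m}$ which carries every $\rho_i$ to a coCartesian morphism. A \textbf{non-unital $A_m$-algebra} is a section on $\Delta_{s,\leq m}$ with the same property. They span full subcategories $\Alg_m \subseteq \Sec(\Delta_{\leq m})$ and $\Algnu_m \subseteq \Sec(\Delta_{s,\leq m})$. Restriction to level $k \leq m$ is denoted by $X \mapsto X|_k$.
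\end{define}

We use the same letter for an algebra and for its value at $[1]$. The face $\{0,2\} \subseteq [2]$ gives the multiplication $\mu:X \otimes X \to X$. In a unital algebra $A$ the map $[1] \to [0]$ gives the unit $u_A:\one \to A$.

\begin{example}\label{e:spaces}
For $\C=\Spc$ with the Cartesian product we make the usual identification of algebras with monoid objects (compare~\cite[Proposition 4.1.2.10]{ha}). An $A_m$-algebra is then a functor $X$ from $\Delta_{\leq m}^{\op}$ or $\Delta_{s,\leq m}^{\op}$ to $\Spc$ such that $X_n \to X_1^n$ is an equivalence for $0 \leq n \leq m$.
\end{example}

\begin{example}
One may take for $\C$ the $\infty$-category of spectra, or the derived $\infty$-category of a commutative ring. One may also take $S \times S$ matrices with entries in either of these, for a set $S$. The algebras are then enriched $A_m$-categories with set of objects $S$.
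\end{example}

From now on we assume $m \geq 2$.

\begin{define}
Let $X \in \Algnu_m$ and $e:\one \to X$. Consider the self-maps $\mu \circ (e \otimes \id)$ and $\mu \circ (\id \otimes e)$ of $X$. We say that $e$ is a \textbf{quasi-unit} if both are homotopic to the identity, and that $e$ is \textbf{invertible} if both are equivalences. We let $\Algqu_m \subseteq \Algnu_m$ be the subcategory of algebras which have a quasi-unit, and of maps which carry quasi-units to quasi-units.
\end{define}

The unit of a unital algebra is a quasi-unit, by the simplicial identities. Restriction therefore gives a functor $U:\Alg_m \to \Algqu_m$.

\subsection{Localizations}

We call a functor $q:D \to B$ a \textbf{localization} if it exhibits $B$ as $D[W^{-1}]$, where $W$ is the class of all morphisms inverted by $q$. If $q$ is a localization over $\Delta$, then $\Sec(B) \to \Sec(D)$ is fully faithful, and its image consists of the sections which invert $W$. We will recognize localizations by two standard criteria. We write $q_!$ and $q_*$ for left and right Kan extension.

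\begin{lem}\label{l:criterion}
Let $q:D \to B$ be an essentially surjective functor of small categories. Suppose that $F \to q^*q_!F$ is an equivalence for every $F:D \to \Spc$ which inverts $W$. Then $q$ is a localization. The same holds with $q^*q_*F \to F$ in place of $F \to q^*q_!F$.
\end{lem}
\begin{proof}
Let $\bar q:D[W^{-1}] \to B$ be the induced functor. In the first case the adjunction $\bar q_! \dashv \bar q^*$ on $\Spc$-valued functors has invertible unit. In the second case the adjunction $\bar q^* \dashv \bar q_*$ has invertible counit. Since $\bar q^*$ is conservative, it is an equivalence in either case. Hence $\bar q_!$ is an equivalence, and $\bar q$ is fully faithful by the Yoneda lemma. It is essentially surjective by assumption.
\end{proof}

\begin{lem}\label{l:fibration}
Let $q:D \to B$ be a Cartesian fibration of small categories with weakly contractible fibers. Then $q$ is a localization, and $\colim Gq \to \colim G$ is an equivalence for every $G:B \to \Spc$.
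\end{lem}
\begin{proof}
For a Cartesian fibration, $(q_*F)(b)$ is the limit of $F$ over the fiber $D_b$. If $F$ inverts $W$, this is the limit of a local system on a weakly contractible category. It therefore maps to $F(d)$ by an equivalence for every $d \in D_b$, and Lemma~\ref{l:criterion} applies. Since $q^*$ is now fully faithful we have $q_!q^*G \simeq G$, which gives the last claim.
\end{proof}

The fibers we will meet are built from the following posets. For $r \geq 0$, let $I(r,\ell)$ be the set of sequences $I_1<\dots<I_r$ of disjoint non-empty intervals in $\{0,\dots,\ell\}$, ordered by termwise inclusion.

\begin{lem}\label{l:intervals}
If $r \leq \ell+1$ then $I(r,\ell)$ is weakly contractible.
\end{lem}
\begin{proof}
Let $Q_j$ be the subposet on which $I_i=\{i-1\}$ for all $i \leq j$. Then $Q_0=I(r,\ell)$ and $Q_r$ is a point. For $j<r$ define order preserving maps $\alpha,\beta:Q_j \to Q_j$ by replacing $I_{j+1}$ with $[j,\max I_{j+1}]$ and with $\{j\}$, respectively. We have $\id \leq \alpha \geq \beta$, and $\beta$ is a retraction onto $Q_{j+1}$. Hence each inclusion $Q_{j+1} \subseteq Q_j$ is a weak equivalence.
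\end{proof}

\subsection{From quasi-units to invertible elements}

Quasi-unitality is a condition, whereas our construction will take a chosen element as input. The purpose of this subsection is to show that the choice can be made functorially.

\begin{define}
Let $\Inv_m \subseteq \Algnu_m \times_{\C} \C_{\one/}$ be the full subcategory of pairs $(X,e)$ with $e$ invertible. Let $V:\Alg_m \to \Inv_m$ be the functor $A \mapsto (UA,u_A)$.
\end{define}

\begin{prop}\label{p:choice}
There is a functor $\varepsilon:\Algqu_m \to \Inv_m$ over $\Algnu_m$, together with an equivalence $\varepsilon U \simeq V$ over $\Algnu_m$.
\end{prop}
\begin{proof}
Let $\emptyset$ be the essentially unique object of $\C^{\otimes}_{[0]}$. For an algebra $X$ put $M_n=\Map_{\C^{\otimes}}(\emptyset,X[n])$. By~\eqref{e:segal} we have $M_n \simeq \Map_\C(\one,X)^n$, and $d_1:M_2 \to M_1$ is the induced multiplication of elements. Consider the space of \textbf{idempotents}
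$$ Z(X)=M_1 \times_{M_1^3} M_2, $$
formed from the diagonal and the three face maps. It is the equalizer of the identity and the squaring map of $M_1$. Let $Z^{\mathrm{qu}}(X) \subseteq Z(X)$ be the union of the components lying over quasi-units. This defines a functor $Z^{\mathrm{qu}}:\Algqu_m \to \Spc$.

We claim that $Z^{\mathrm{qu}}(X)$ is contractible. Two quasi-units satisfy $e \simeq ee' \simeq e'$. So the quasi-units form a single component $E \subseteq M_1$, which is closed under multiplication, and $Z^{\mathrm{qu}}(X)$ is non-empty. Choose a point of it, consisting of $e \in E$ and a path $ee \simeq e$. Use the path to regard the multiplication $E \times E \to E$ as a pointed map.

Its restrictions to the two factors are freely homotopic to the identity. Each of them therefore acts on the groups $\pi_nE$ as some element of $\pi_1E$ does, and in particular bijectively. In $E \times E$, the fundamental group of the first factor acts trivially on the homotopy groups of the second. Applying the multiplication, we see that $\pi_1E$ acts trivially on $\pi_nE$ for all $n \geq 1$. Thus $\pi_1E$ is abelian, both restrictions induce the identity, and squaring induces multiplication by $2$. In the long exact sequence of the equalizer, the difference map $\pi_nE \to \pi_nE$ is then $2-1=\id$ for all $n \geq 1$. As $E$ is connected, the claim follows.

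Let $\mathcal Z \to \Algqu_m$ be the left fibration classified by $Z^{\mathrm{qu}}$. By the claim it is an equivalence. The projection $Z^{\mathrm{qu}}(X) \to M_1$ gives a functor $\mathcal Z \to \Inv_m$, and we let $\varepsilon$ be the composite $\Algqu_m \simeq \mathcal Z \to \Inv_m$. For a unital algebra $A$, the degeneracies $\ast \simeq M_0 \to M_1$ and $M_0 \to M_2$ give a point of $Z^{\mathrm{qu}}(UA)$ over $u_A$, naturally in $A$. This lifts $U$ to $\mathcal Z$, and the image of the lift in $\Inv_m$ is $V$.
\end{proof}

It remains to turn a pair $(X,e) \in \Inv_m$ into a unital algebra. To do so we will describe both $\Inv_m$ and $\Alg_m$ by sections on categories of marked simplices, and then compare these categories.

\section{Marked algebras}\label{s:marked}

In this section we let the shape of an algebra be an arbitrary marked semi-simplicial set. We show that elements attached to the marked edges extend uniquely to a coherent system of insertion maps. We then express their invertibility by a localization.

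\subsection{Marked simplices}

A \textbf{marked semi-simplicial set} is a semi-simplicial set $\Gamma$ with a subset $M \subseteq \Gamma_1$ of marked edges. For $\sigma \in \Gamma_n$ we write $\sigma_{ab}$ for its edge on the vertices $a<b$, and $\sigma_i$ for $\sigma_{i-1,i}$.

\begin{define}
The category $\Simp^+(\Gamma)$ of \textbf{marked simplices} is defined as follows. An object is a pair $(\sigma,E)$, where $\sigma \in \Gamma_n$ and $E \subseteq \{1,\dots,n\}$ is such that $\sigma_i$ is marked for all $i \in E$. A morphism $(\sigma,E) \to (\sigma',E')$ is a map $f:[n] \to [n']$ in $\Delta_s$ with $f^*\sigma'=\sigma$, such that
$$ f(i)=f(i-1)+1 \quad\text{and}\quad f(i) \in E' \qquad\text{for all } i \in E. $$
The full subcategory on the objects $\sigma=(\sigma,\emptyset)$ is the usual category of simplices, which we denote by $\Simp(\Gamma)$.
\end{define}

Think of $(\sigma,E)$ as the graph with vertex set $[n]$ in which $i-1$ is joined to $i$ for $i \in E$. Its \textbf{components} are linearly ordered, and passing to the set of components defines a functor
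$$ \pi:\Simp^+(\Gamma) \lrar \Delta. $$
We write $W$ for the class of morphisms which $\pi$ sends to identities. An index $g \in \{1,\dots,n\} \setminus E$ is called a \textbf{gap}. It determines a \textbf{gap morphism} $\sigma_g \to (\sigma,E)$. If $\pi(\sigma,E)=[k]$ then there are $k$ gaps, and their gap morphisms lie over $\rho_1,\dots,\rho_k$.

\begin{define}
A section on $\Simp^+(\Gamma)$ or on $\Simp(\Gamma)$ is \textbf{Segal} if it carries all gap morphisms to coCartesian morphisms. A \textbf{marked $\Gamma$-algebra} is a Segal section $D$ on $\Simp(\Gamma)$ together with a map $e_\gamma:\one \to D(\gamma)$ for each $\gamma \in M$. Marked $\Gamma$-algebras form an $\infty$-category, namely the pullback of the $\infty$-category of Segal sections along $(\C_{\one/})^M \to \C^M$.
\end{define}

In a marked $\Gamma$-algebra each $2$-simplex $\tau$ gives a multiplication $D(\tau_{01}) \otimes D(\tau_{12}) \to D(\tau_{02})$.

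\begin{define}\label{d:invertible}
A marked $\Gamma$-algebra is \textbf{invertible} if the following hold for every $2$-simplex $\tau$:
\begin{enumerate}
\item If $\tau_{01}$ is marked, then multiplication by $e_{\tau_{01}}$ is an equivalence $D(\tau_{12}) \to D(\tau_{02})$.
\item If $\tau_{12}$ is marked, then multiplication by $e_{\tau_{12}}$ is an equivalence $D(\tau_{01}) \to D(\tau_{02})$.
\end{enumerate}
We write $\Inv(\Gamma)$ for the full subcategory of invertible marked $\Gamma$-algebras.
\end{define}

\begin{example}
Let $T_m$ have exactly one simplex in each dimension $\leq m$ and no others, with its edge marked. Then $\Simp(T_m)=\Delta_{s,\leq m}$ and $\Inv(T_m)=\Inv_m$.
\end{example}

\begin{example}
Let $P_m$ be the semi-simplicial $m$-simplex, with the edges $\{i-1,i\}$ marked. Then $\Simp^+(P_m)$ is the poset of non-empty subgraphs of the path with vertices $0,\dots,m$. The fiber of $\pi$ over $[k]$ is $I(k+1,m)$.
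\end{example}

\subsection{The marked right Kan extension}

For $\gamma \in M$ put $\widehat\gamma=(\gamma,\{1\})$. This object lies over $[0]$, so a section carries the morphism $\gamma \to \widehat\gamma$ to a map $\one \to D(\gamma)$. A Segal section on $\Simp^+(\Gamma)$ thus restricts to a marked $\Gamma$-algebra.

\begin{prop}\label{p:kan}
Restriction is an equivalence from the $\infty$-category of Segal sections on $\Simp^+(\Gamma)$ to that of marked $\Gamma$-algebras.
\end{prop}
\begin{proof}
Let $R \subseteq \Simp^+(\Gamma)$ be the full subcategory spanned by $\Simp(\Gamma)$ and the objects $\widehat\gamma$. In $R$ there are no non-identity morphisms out of $\widehat\gamma$, and every morphism from $\Simp(\Gamma)$ to $\widehat\gamma$ factors uniquely through $\gamma$. So the nerve of $R$ is obtained from that of $\Simp(\Gamma)$ by attaching a cone on each slice $\Simp(\Gamma)_{/\gamma}$. This slice has a terminal object. By~\cite[Lemma 2.1.2.3]{htt}, attaching the cone is categorically equivalent to attaching the single edge $\gamma \to \widehat\gamma$. Hence marked $\Gamma$-algebras are the same as sections on $R$ which are Segal on $\Simp(\Gamma)$.

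Let $D$ be such a section, and let $x=(\sigma,E)$ be an object outside $R$, with $\sigma \in \Gamma_n$. The category $R_{/x}$ is a poset. Its elements are the non-empty subsets of $[n]$ and one further element $\widehat\imath$ for each $i \in E$, which lies above the subsets of $\{i-1,i\}$. Let $B \subseteq R_{/x}$ be the subposet
$$ [n] \;\geq\; \{i-1,i\} \;\leq\; \widehat\imath \qquad (i \in E). $$
For each element of $R_{/x}$, the nerve of the part of $B$ above it is a tree. So $B$ is cofinal by~\cite[Theorem 4.1.3.1]{htt}.

Now fix $Y \in \C^{\otimes}_{[l]}$ and $\varphi:\pi(x) \to [l]$. The space of cones from $Y$ to the diagram $D|(R_{/x})^{\op}$, lying over the cone determined by $\varphi$, is therefore
$$ \Map(Y,D(\sigma)) \times_{\prod_{i \in E}\Map(Y,D(\sigma_i))} \prod_{i \in E}\Map(Y,D(\widehat{\sigma_i})). $$
Here each mapping space is taken over the map in $\Delta$ induced by $\varphi$. The spaces in the last product are contractible, because $\widehat{\sigma_i}$ lies over $[0]$. By~\eqref{e:segal}, the first space is $\prod_{i=1}^n\Map(Y,D(\sigma_i))$. Thus the gap morphisms identify the space of cones with
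$$ \prod_{g \notin E}\Map(Y,D(\sigma_g)). $$
Comparing with~\eqref{e:segal}, we find that a cone whose vertex lies over $\pi(x)$ is a $p$-limit if and only if its legs at the gap morphisms are coCartesian. We also find that such a cone exists.

It follows that $D$ has a $p$-right Kan extension to $\Simp^+(\Gamma)^{\op}$, and that an extension of $D$ is a $p$-right Kan extension exactly when it is Segal. By the dual of~\cite[Proposition 4.3.2.15]{htt}, restriction is an equivalence from the $p$-right Kan extensions to the sections which admit one. This proves the proposition.
\end{proof}

\subsection{Invertible markings}

\begin{prop}\label{p:invertible}
A Segal section $D$ on $\Simp^+(\Gamma)$ inverts $W$ if and only if the corresponding marked $\Gamma$-algebra is invertible.
\end{prop}
\begin{proof}
For a $2$-simplex $\tau$, call the morphisms $\tau_{02} \to (\tau,\{1\})$ and $\tau_{02} \to (\tau,\{2\})$ \textbf{elementary}, whenever their targets are defined. They belong to $W$. The gap morphism identifies $D(\tau,\{1\})$ with $D(\tau_{12})$. The map $D(\tau,\{1\}) \to D(\tau)$ then has components $e_{\tau_{01}}$ and the identity, since $\tau_{01} \to (\tau,\{1\})$ factors through $\widehat{\tau_{01}}$. So $D$ carries the elementary morphisms to the maps of Definition~\ref{d:invertible}. We must show that if $D$ inverts the elementary morphisms, then it inverts all of $W$.

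First let $x=(\sigma,E)$ have a single gap $g$. We claim that $D$ inverts $u_{ab}:\sigma_{ab} \to x$ for all $a<g \leq b$. For $u_{g-1,g}$ this is the Segal condition. If $a<g-1$, then $u_{ab}$ and $u_{a+1,b}$ both factor through the marked simplex $(\sigma|_{\{a,a+1,b\}},\{1\})$. The first does so by an elementary morphism, and the second by a gap morphism lying over the identity. Hence $D$ inverts one if and only if it inverts the other. The same argument compares $u_{ab}$ with $u_{a,b-1}$ when $b>g$, and the claim follows by induction.

Now let $w:x \to x'$ be in $W$, and let $g$ be a gap of $x=(\sigma,E)$. Let $x'' \to x'$ be the face spanned by the two components adjacent to the corresponding gap of $x'$. The map $D(x') \to D(x'')$ is coCartesian, because both objects are Segal at that gap. The composite $\sigma_g \to x \to x'$ factors through $x''$ by a morphism of the form $u_{ab}$. Therefore $D(x') \to D(\sigma_g)$ is coCartesian. So is $D(x) \to D(\sigma_g)$, and hence the component of $D(w)$ at $g$ is an equivalence. As this holds for every gap, $D(w)$ is an equivalence.
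\end{proof}

Put $L(\Gamma)=\Simp^+(\Gamma)[W^{-1}]$. This is an $\infty$-category over $\Delta$, functorial in marked maps. Propositions~\ref{p:kan} and~\ref{p:invertible} give:

\begin{cor}\label{c:inv}
The $\infty$-category $\Inv(\Gamma)$ is equivalent to the full subcategory of $\Sec(L(\Gamma))$ spanned by the sections whose pullback to $\Simp^+(\Gamma)$ is Segal.
\end{cor}

\section{Unital algebras}

We now identify $L(P_m)$ with $\Delta_{\leq m}$. The marked map $P_m \to T_m$ will then give the normalization functor. After comparing an algebra with its normalization we prove the two parts of Theorem~\ref{t:main}.

\subsection{The marked simplex}\label{ss:simplex}

\begin{thm}\label{t:localization}
The functor $\pi:\Simp^+(P_m) \to \Delta_{\leq m}$ is a localization.
\end{thm}
\begin{proof}
The functor is surjective on objects, so we may apply Lemma~\ref{l:criterion}. Let $F:\Simp^+(P_m) \to \Spc$ invert $W$, and let $n \leq m$. Then $(\pi_!F)([n])$ is the colimit of $F$ over the poset $Q$ of pairs $(K,f)$, where $K$ is a non-empty subgraph of the path and $f:\pi(K) \to [n]$ is order preserving. We think of $f$ as labelling the components of $K$. We have to show that $F(K) \to \colim_QF$ is an equivalence when $f$ is bijective.

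Let $Q' \subseteq Q$ be the subposet on which $f$ is injective. Given $(K,f)$, join all components with the same label by filling in the part of the path between them. Since $f$ is order preserving, the result is an element of $Q'$, and it is the least element of $Q'$ above $(K,f)$. So the inclusion $Q' \subseteq Q$ has a left adjoint, and is therefore cofinal.

Let $B$ be the poset of non-empty subsets of $[n]$, and let $q:Q' \to B$ send $(K,f)$ to the image of $f$. This is a Cartesian fibration: to restrict to a smaller set of labels, discard the other components. Its fiber over $S$ is $I(|S|,m)$. Since $|S| \leq n+1 \leq m+1$, the fiber is weakly contractible by Lemma~\ref{l:intervals}.

The morphisms in the fibers of $q$ map to $W$. By Lemma~\ref{l:fibration} we can therefore write $F|Q' \simeq Gq$ for some $G:B \to \Spc$, and
$$ \colim_Q F \simeq \colim_{Q'}Gq \simeq \colim_B G \simeq G([n]), $$
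because $[n]$ is terminal in $B$. If $f$ is bijective then $q(K,f)=[n]$, and the map in question becomes the identity of $G([n])$.
\end{proof}

\begin{thm}\label{t:simplex}
Pullback along $\pi$ induces an equivalence $\Alg_m \simeq \Inv(P_m)$.
\end{thm}
\begin{proof}
The images of the gap morphisms of $\Simp^+(P_m)$ are exactly the maps $\rho_i$ of $\Delta_{\leq m}$. So a section on $\Delta_{\leq m}$ is an algebra if and only if its pullback is Segal. Now apply Theorem~\ref{t:localization} and Corollary~\ref{c:inv}.
\end{proof}

\begin{example}
For $m=2$, an object of $\Inv(P_2)$ consists of a map $\mu:D_{01} \otimes D_{12} \to D_{02}$ and two elements $e_1,e_2$, such that $l=\mu(e_1,-)$ and $r=\mu(-,e_2)$ are equivalences. The corresponding unital algebra is $D_{02}$, with multiplication $\mu \circ (r^{-1} \otimes l^{-1})$ and unit $\mu(e_1,e_2)$.
\end{example}

\subsection{Normalization}\label{ss:normalization}

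By Theorem~\ref{t:localization}, the marked map $P_m \to T_m$ induces a functor over $\Delta$
$$ s:\Delta_{\leq m} \simeq L(P_m) \lrar L(T_m). $$
Pullback along $s$ takes a pair $(X,e) \in \Inv_m$ to a unital algebra. On the other hand, $X|_{m-1}$ is obtained by pullback along
$$ i:\Delta_{s,\leq m-1} \subseteq \Simp(T_m) \lrar L(T_m). $$
The purpose of this subsection is to compare the two.

\begin{prop}\label{p:comparison}
The restriction of $s$ to $\Delta_{s,\leq m-1}$ is equivalent to $i$ over $\Delta$.
\end{prop}
\begin{proof}
We construct a marked semi-simplicial set $H$ which interpolates between the two functors. Its simplices are the non-empty words
$$ (\underbrace{\ast,\dots,\ast}_{a},j_1,\dots,j_r), \qquad 0 \leq a \leq m+1, \quad 0 \leq j_1<\dots<j_r \leq m-a, $$
where $r=0$ is allowed. Face maps delete letters, and the marked edges are $(\ast,0)$ and the edges $(j-1,j)$. A word has at most $m+1$ letters, so there is a unique marked map $H \to T_m$. The words without stars form a copy of $P_m$.

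Let $J \subseteq \Simp^+(H)$ be the preimage under $\pi$ of the subcategory $\Delta_{s,\leq m-1}$. The functor $J \to \Delta_{s,\leq m-1}$ is a Cartesian fibration, whose Cartesian lifts are obtained by discarding components.

\begin{lem}\label{l:fiber}
For $k \leq m-1$, the fiber $Z$ of $J$ over $[k]$ is weakly contractible.
\end{lem}
\begin{proof}
Regard $\ast$ as an extra vertex placed just before $0$. Each component of a marked simplex of $H$ is then an interval in $\{\ast,0,\dots,m\}$. Thus $Z$ is the poset, under termwise inclusion, of sequences $(I_0,\dots,I_k)$ of non-empty intervals with the following properties, for some $0 \leq a \leq k+1$:
\begin{enumerate}
\item The intervals which contain $\ast$ are exactly $I_0,\dots,I_{a-1}$, and all but the last of these are equal to $\{\ast\}$.
\item Apart from the repetitions of $\ast$, the intervals are disjoint and in increasing order.
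\item All the intervals are contained in $[\ast,m-a]$.
\end{enumerate}
Let $Z_a$ be the subposet with a given value of $a$, and put $Z_{\geq a}=\bigcup_{b \geq a}Z_b$. The number $a$ is an order preserving function on $Z$.

We have $Z_0=I(k+1,m)$. For $a \geq 1$, shrinking $I_{a-1}$ to $\{\ast\}$ deforms $Z_a$ onto $I(k+1-a,m-a)$. So every $Z_a$ is weakly contractible by Lemma~\ref{l:intervals}.

Let $a \leq k$, and suppose that $x \in Z_a$ lies below $y \in Z_{\geq a+1}$. The interval $I_a$ of $y$ contains both $\ast$ and an integer. Hence $y \in Z_{a+1}$, and $x$ belongs to the subposet
$$ Z'_a=\{x \in Z_a \mid I_0=\dots=I_{a-1}=\{\ast\} \text{ and } I_k \subseteq [0,m-a-1]\}. $$
It follows that the nerve of $Z_{\geq a}$ is the union of the nerves of $Z_a$ and of $Z'_a \cup Z_{\geq a+1}$, and that these meet in the nerve of $Z'_a$.

Now $Z'_a \cong I(k+1-a,m-a-1)$, which is weakly contractible by Lemma~\ref{l:intervals}. This is where we use $k \leq m-1$. Moreover, each $x \in Z'_a$ has a least element of $Z_{\geq a+1}$ above it, obtained by replacing $I_a$ with $[\ast,\max I_a]$. So the inclusion $Z_{\geq a+1} \subseteq Z'_a \cup Z_{\geq a+1}$ has a left adjoint and is a weak equivalence. By descending induction on $a$, starting from $Z_{\geq k+1}=Z_{k+1}$, every $Z_{\geq a}$ is weakly contractible. In particular so is $Z=Z_{\geq 0}$.
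\end{proof}

By Lemmas~\ref{l:fiber} and~\ref{l:fibration}, the functor $J \to \Delta_{s,\leq m-1}$ is a localization. The composite $J \to \Simp^+(T_m) \to L(T_m)$ therefore descends to a functor
$$ h:\Delta_{s,\leq m-1} \lrar L(T_m) $$
over $\Delta$. We identify $h$ in two ways.

The words consisting only of stars span a subcategory of $J$ which maps isomorphically to $\Delta_{s,\leq m-1}$. Restricting to it gives $h \simeq i$ over $\Delta$.

The words without stars span the subcategory $J_0=J \cap \Simp^+(P_m)$. It is again a Cartesian fibration over $\Delta_{s,\leq m-1}$, with fibers $I(k+1,m)$, and so $J_0 \to \Delta_{s,\leq m-1}$ is a localization as well. By construction, both $h$ and $s$ pull back to the composite $J_0 \subseteq \Simp^+(P_m) \to L(T_m)$. Hence $h \simeq s|\Delta_{s,\leq m-1}$ over $\Delta$, which completes the proof of Proposition~\ref{p:comparison}.
\end{proof}

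\subsection{Proof of the main theorem}

\begin{thm}\label{t:retraction}
Both $V:\Alg_m \to \Inv_m$ and $U:\Alg_m \to \Algqu_m$ admit retractions in the $\infty$-category of $\infty$-categories over $\Algnu_{m-1}$.
\end{thm}
\begin{proof}
Let $\mathcal X$ be the $\infty$-category of objects of $(\Cat_\infty)_{/\Delta}$ under $\Delta_{s,\leq m-1}$. Regard $\Delta_{\leq m}$ as an object of $\mathcal X$ via the inclusion, and $L(T_m)$ via $i$. Proposition~\ref{p:comparison} makes $s$ a morphism of $\mathcal X$. The functor $\pi$ induces a morphism $q:L(T_m) \to \Delta_{\leq m}$ in the other direction. Since $\Delta_{\leq m}$ is a full subcategory of $\Delta$, every space of maps into it in $\mathcal X$ is empty or contractible. Therefore $qs \simeq \id$ in $\mathcal X$.

Taking sections, we obtain a retract diagram
$$ \Sec(\Delta_{\leq m}) \xrightarrow{\;q^*\;} \Sec(L(T_m)) \xrightarrow{\;s^*\;} \Sec(\Delta_{\leq m}) $$
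over $\Sec(\Delta_{s,\leq m-1})$. By Corollary~\ref{c:inv}, $\Inv_m$ is a full subcategory of the middle term, and $q^*$ restricts to $V$ on $\Alg_m$. The functor $\Simp^+(P_m) \to \Simp^+(T_m)$ preserves gap morphisms, so $s^*$ carries $\Inv_m$ into $\Alg_m$ by Theorem~\ref{t:simplex}. Thus $s^*$ is a retraction of $V$ over $\Algnu_{m-1}$.

Finally, put $N=s^*\varepsilon$, where $\varepsilon$ is the functor of Proposition~\ref{p:choice}. Then $NU \simeq s^*V \simeq \id$ over $\Algnu_{m-1}$.
\end{proof}

We can now answer the questions of the introduction.

\begin{cor}\label{c:answers}
Let $\C$ be any monoidal $\infty$-category and let $m \geq 2$.
\begin{enumerate}
\item If $X \in \Algnu_m$ has an invertible element, for example a quasi-unit, then there is a unital $A_m$-algebra $A$ with $(UA)|_{m-1} \simeq X|_{m-1}$.
\item If $A,B \in \Alg_m$ and $UA \simeq UB$ as non-unital algebras, then $A \simeq B$.
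\item A unital $A_m$-algebra $B$ extends to a unital $A_{m+1}$-algebra if and only if $UB$ extends to a non-unital $A_{m+1}$-algebra.
\item For $A,B \in \Alg_m$, the map $\Map_{\Alg_m}(A,B) \to \Map_{\Algqu_m}(UA,UB)$ has a left inverse. Every map $UA \to UB$ in $\Algqu_m$ agrees up to level $m-1$ with a unital one.
\item The restriction functor $\Algqu_{m+1} \to \Algqu_m$ factors through $U:\Alg_m \to \Algqu_m$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) take $A=s^*(X,e)$. An equivalence of non-unital algebras preserves quasi-units, so (2) follows by applying $N$. Part (4) is the effect of the retraction on mapping spaces. For (5) use the functor $X \mapsto N(X)|_m$, where $N$ is the normalization at level $m+1$.

In (3) one direction is clear. For the other, let $X$ be a non-unital $A_{m+1}$-algebra extending $UB$. It has a quasi-unit, since this depends only on $X|_2$. The unital algebra $A=N(X)$ satisfies $U(A|_m) \simeq X|_m \simeq UB$, and so $A|_m \simeq B$ by (2).
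\end{proof}

\begin{rem}\label{r:limit}
By Theorem~\ref{t:retraction}, the functors of Corollary~\ref{c:answers}(5) interleave the two towers of restriction functors:
$$ \cdots \lrar \Alg_{m+1} \xrightarrow{\;U\;} \Algqu_{m+1} \lrar \Alg_m \xrightarrow{\;U\;} \Algqu_m \lrar \cdots $$
Hence $U$ induces an equivalence on their limits, which are the $\infty$-categories of unital and of quasi-unital associative algebras. This recovers~\cite[Theorem 5.4.3.8]{ha}.
\end{rem}

\subsection{Sharpness}

It remains to show that the top level can really fail to be unital. We take $\C=\Spc$ and use the description of Example~\ref{e:spaces}. The underlying functor on $\Delta_{s,\leq m}^{\op}$ of a functor $A:\Delta_{\leq m}^{\op} \to \Spc$ is denoted by $UA$.

\begin{thm}\label{t:sharp}
Let $\C=\Spc$. The functor $U:\Alg_m \to \Algqu_m$ is not full for any $m \geq 2$, and is not essentially surjective for any $m \geq 3$.
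\end{thm}
\begin{proof}
Let $G=\{1,g\}$ be the group of order two, regarded as a unital $A_m$-algebra through its nerve. Then $\Gamma=UG$ is a semi-simplicial set of dimension $m$ with $\Gamma_n=G^n$. The boundary of the $(m+1)$-simplex $(g,1,\dots,1)$ of the nerve is a map $b:\partial\Delta^{m+1} \to \Gamma$. It represents the $m$-cycle
$$ z=\begin{cases} (1,\dots,1) & \text{if $m$ is odd,} \\ (1,\dots,1)-(g,1,\dots,1) & \text{if $m$ is even.} \end{cases} $$
Consider the integral $m$-cochain on $\Gamma$ which is $1$ on $(1,\dots,1)$ and $0$ elsewhere. It is a cocycle for dimension reasons, and it takes the value $1$ on $z$. So it is classified by a pointed map $c:|\Gamma| \to K=K(\mathbb Z,m)$ such that $c \circ |b|$ is not null-homotopic.

Let $y$ be the presheaf on $\Delta_{\leq m}$ represented by $[1]$. Then $b$ factors as
$$ \partial\Delta^{m+1} \xrightarrow{\;\beta\;} Uy \lrar \Gamma, $$
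where $\beta$ sends the vertex $0$ to $0$ and the other vertices to $1$, and the second map underlies the map $y \to G$ classifying $g$.

Let $\Pi_n$ be the fiber of the diagonal $K \to K^{n+1}$. Then $\Pi$ is a unital algebra, namely the loop space $\Omega K$. A map into $\Pi$, or into $U\Pi$, is the same as a map from the colimit of the source to $K$ together with a null-homotopy on its $0$-th space. In particular, $c$ determines a map of non-unital algebras $\bar c:\Gamma \to U\Pi$. It preserves quasi-units because $\Omega K$ is connected.

Suppose that $\bar c$ underlies a unital map $G \to \Pi$. Then $c \circ |b|$ factors through the colimit of $y$ over $\Delta_{\leq m}^{\op}$. The colimit of a representable presheaf is contractible, so this is a contradiction. Hence $U$ is not full.

Now let $m \geq 3$, and define the non-unital algebra
$$ X=\Gamma \times_{U\Pi} \ast $$
as the fiber of $\bar c$ over the unit of $\Pi$. The map $c$ is null-homotopic on the $(m-1)$-skeleton of $|\Gamma|$. So $X|_{m-1}$ underlies the unital algebra $G \times (\ast \times_{\Pi} \ast)$, and since $m-1 \geq 2$ it follows that $X$ has a quasi-unit.

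Suppose that $X \simeq UA$ for a unital algebra $A$. The projection $A_1 \simeq G \times \Omega^2K \to G$ is surjective, so we can choose a point of $A_1$ over $g$. It is classified by a map $y \to A$. The unit of $A$ is idempotent up to homotopy, so it lies over $1 \in G$. Since a simplex of $\Gamma$ is determined by its edges, the composite
$$ \partial\Delta^{m+1} \xrightarrow{\;\beta\;} Uy \lrar UA \simeq X \lrar \Gamma $$
is $b$. Thus $b$ lifts to the fiber of $\bar c$, and $c \circ |b|$ is null-homotopic. This contradiction shows that $X$ is not in the essential image of $U$.
\end{proof}

Together, Theorems~\ref{t:retraction} and~\ref{t:sharp} prove Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{alb} A.~A.~Albert, \emph{Quasigroups. I}, Trans. Amer. Math. Soc. 54 (1943).

\bibitem{har} Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

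\bibitem{hau} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{iwa} N.~Iwase, \emph{Associahedra, multiplihedra and units in $A_\infty$ form}, arXiv:1211.5741.

\bibitem{jk} A.~Joyal and J.~Kock, \emph{Coherence for weak units}, Doc. Math. 18 (2013).

\bibitem{koc} J.~Kock, \emph{Weak identity arrows in higher categories}, Int. Math. Res. Pap. (2006), arXiv:math/0507116.

\bibitem{kra} N.~Kraus, \emph{Internal $\infty$-categorical models of dependent type theory}, Proceedings of LICS 2021.

\bibitem{ks} N.~Kraus and C.~Sattler, \emph{Space-valued diagrams, type-theoretically}, preprint, 2017.

\bibitem{htt} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{ha} J.~Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{mur} F.~Muro, \emph{Homotopy units in $A$-infinity algebras}, Trans. Amer. Math. Soc. 368 (2016).

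\bibitem{old} T.~P.~Oldervoll, \emph{Quasi-unital inner Kan spaces}, arXiv:2601.11489.

\bibitem{sin} D.~Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009).

\bibitem{sta} J.~D.~Stasheff, \emph{Homotopy associativity of $H$-spaces. I}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{stei} W.~Steimle, \emph{Degeneracies in quasi-categories}, J. Homotopy Relat. Struct. 13 (2018).

\bibitem{sten} R.~Stenzel, \emph{The higher algebra and geometry of monoidal bicategories}, arXiv:2602.14424.

\end{thebibliography}

\end{document}
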